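\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Mb}[1]{\overline{M}_{g,#1}}
\newcommand{\Mprel}{\mathfrak{M}_{g,n}}
\newcommand{\GS}[1]{\overline{M}^{\dagger}_{g,n}(#1)}
\newcommand{\lvir}[1]{[#1]^{\ell vir}}
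\newcommand{\lccx}[1]{\mathbb{L}^{\ell}_{#1}}
\newcommand{\HH}{K_\circ}
\newcommand{\HHl}{K_\dagger}
\DeclareMathOperator{\Hom}{Hom}

\title{The Log Product Formula by contracting curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product formula of Chou, Herr and Lee for $K$-theoretic log Gromov--Witten classes, including its refinement over all log blowups. An induction on marked points takes the place of resolution of singularities and Hironaka's pushforward theorem.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper gives a new proof of the \emph{log product formula} in quantum $K$-theory, a theorem of Y.-C.~Chou, L.~Herr and Y.-P.~Lee \cite{CHL}. The reader will need log geometry as in \cite{Ogus,Ols03} and the ordinary virtual pullbacks of \cite{Qu}.

Fix quasiprojective log smooth schemes $V$ and $W$. Write $\GS{V}$ for the stack of log stable maps to $V$, put $B:=\Mb{n}$, and let $\Delta:B\to B\times B$ be the diagonal. Projecting to the two factors and stabilizing gives a map to the fs fiber product,
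\[h:\GS{V\times W}\longrightarrow Q:=\GS{V}\times^\ell_B\GS{W}.\]

\begin{theorem}[$=$\ref{thm:main}; {\cite[Theorem 0.1]{CHL}}]\label{thm:intro}
The equality
\[h_*\lvir{\GS{V\times W}/\Mprel}=\Delta^\dagger\lvir{\GS{V}\times\GS{W}/\Mprel\times\Mprel}\]
holds in the Grothendieck group $\HH(Q)$ of coherent sheaves, and in the limit $\HHl(Q)$ of these groups over the log blowups of $Q$. Here $\Delta^\dagger$ is the log Gysin map.
\end{theorem}

The product formula originates with M.~Kontsevich and Yu.~Manin \cite{KM}, and K.~Behrend \cite{Beh} proved it in every genus. Log versions in Chow groups are due to Y.-P.~Lee and F.~Qu \cite{LQ}, Herr \cite{Herr} and D.~Ranganathan \cite{Ran}. An analogue for $K$-theoretic double ramification classes appears in \cite{DR}. Behrend's method, which we also follow, exhibits $h$ as a pullback of a birational map $\nu$ between stacks of curves.

Birationality suffices in Chow groups. In $K$-theory one needs $R\nu_*\OO=\OO$, and in the log theory one needs this after fs base change. The proof in \cite{CHL} obtains it by extending Hironaka's pushforward theorem to log smooth stacks, using resolution of singularities, coarse moduli spaces and the rationality of quotient singularities. Artin fans and F.~Kato's integralization theorem then give a log Costello formula, and a comparison of systems of log blowups carries the result to $\HHl$. The alternative sketched in \cite[Remark 4.4]{CHL}, after \cite{Ran}, uses toroidal semistable reduction and still rests on Hironaka's theorem. We use none of these results. In their place we prove the following, where $\fM^d$ and $\fM^{d,e}$ are stacks of curves carrying one and two weightings.

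\begin{theorem}[$=$\ref{thm:nu}]\label{thm:intro2}
The map $\nu:\fM^{d,e}\to\fM^d\times_B\fM^e$ is proper and representable, and $R\nu_*\OO=\OO$ holds after every log smooth fs base change.
\end{theorem}

The point is that \emph{adding a marking to one of the two factors changes $\nu$ only by a base change and a contraction of universal curves}. Such a contraction preserves $\OO$, by a local calculation. So we may add markings until the weights are redundant, drop the weights, and remove the markings again. What remains is the identity map of $B$. The only vanishing statements involved are $H^*(\PP^1,\OO(-1))=0$ and the one for toric blowups.

The rest is formal. Every log blowup of $Q$ is open in Olsson's stack $\Log Q$, so a single Gysin calculation on $\Log Q$ treats all of them. We also prove the facts about Behrend's diagram that \cite{CHL} takes from \cite{Herr}, since weights make this short. No result of either paper is assumed.

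Several ideas are borrowed. Behrend uses stable curves with extra markings as local models for $\nu$ \cite[Proposition 3]{Beh}, and Lemma~\ref{lem:square} follows his Propositions 5 and 6 and their log versions in \cite{Herr}. Weighted curves are due to K.~Costello \cite{Cos} and already serve the product formula in \cite{Ran}. Commuting Gysin maps on Olsson's stacks is the device of \cite[Remark 1.8]{CHL}. To our knowledge, the inductive proof of Theorem~\ref{thm:intro2} is new.

\subsection{Conventions and Definitions}

Stacks are algebraic, quasiseparated and locally of finite type over $\CC$, and log structures are fs. The fs fiber product $\times^\ell$ is finite over the ordinary one \cite[III.2.1.5]{Ogus}. The two agree if one of the maps is strict, or more generally integral and saturated, as a family of log curves is; we then write $\times$. A \emph{log blowup} is a map that is, locally on the target, an fs pullback of the toric blowup of a nonzero monomial ideal. It is a proper, representable, log \'etale monomorphism of log stacks.

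We fix $g,n$ with $2g-2+n>0$. A map from a log scheme $S$ to $\GS{V}$ is a log curve $C/S$ with a log map $C\to V$ whose underlying map is stable \cite{GS}. As in \cite{CHL}, Theorem~\ref{thm:intro} is read on quasicompact open substacks. We fix an arbitrary quasicompact open
\[X\subseteq\GS{V}\times\GS{W},\]
replace $Q$ by the preimage of $X$, and write $N\subseteq\GS{V\times W}$ for the preimage of $X$.

If a stack is not quasicompact, its $\HH$ will mean the limit of the groups $\HH(U)$ over its quasicompact open substacks $U$, under restriction.

\section{Log $\HH$-theory on Olsson's Stack}

For a log stack $Z$, Olsson's stack $\Log Z$ classifies log structures on a scheme together with a log map to $Z$. We give it the tautological log structure. It has the following properties \cite{Ols03}; the first is immediate from the definition and the second is his Theorem 4.6.
\begin{enumerate}[label=(L\arabic*)]
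\item A log map $S\to Z$ lifts uniquely to a strict map $S\to\Log Z$. The functor $\Log$ takes fs fiber products to ordinary ones, and $\Log Z=Z\times_T\Log T$ when $Z\to T$ is strict.
\item A map $S\to Z$ is log smooth (log \'etale) if and only if $\Log S\to\Log Z$ is smooth (\'etale), and this may be checked on the open substack $S\subseteq\Log S$.
\end{enumerate}
In particular $\Log Z\to Z$ is log \'etale. If $\widetilde Z\to Z$ is a log blowup, then $\Log\widetilde Z\to\Log Z$ is an \'etale monomorphism, so \emph{$\widetilde Z$ is an open substack of $\Log Z$}.

Let $f:Z\to T$ be a DM type map of ordinary stacks with a perfect obstruction theory. For each $T'\to T$ there is a virtual pullback $f^!:\HH(T')\to\HH(Z\times_TT')$, with the following properties \cite[\S2]{Qu}.
\begin{enumerate}[label=(V\arabic*)]
\item It commutes with flat pullback and with proper DM pushforward (Proposition 2.4).
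\item Any two virtual pullbacks commute (Proposition 2.5).
\item It is compatible with \'etale localization of $Z$ and of $T$ (Remark 2.3, Proposition 2.11).
\item If $f$ is l.c.i.\ and its obstruction theory is its cotangent complex, then $f^![\OO_T]=[\OO_Z]$. Indeed, the normal cone is then the whole obstruction bundle.
\end{enumerate}
These are stated in \cite{Qu} for quasicompact stacks. By (V3) they pass to our limit groups.

\begin{definition}\label{def:vir}
Let $f:Z\to T$ be a strict DM type map to a log smooth stack, with a perfect obstruction theory. Its \emph{log virtual class} is
\[\lvir{Z/T}:=f^![\OO_{\Log T}]\in\HH(\Log Z).\]
A \emph{log perfect obstruction theory} for a map $Z\to Y$, strict or not, is a perfect obstruction theory for $Z\to\Log Y$. If $Y$ is log smooth, we set $\lvir{Z/Y}:=\lvir{Z/\Log Y}$.
\end{definition}

Suppose $Z\to Y$ factors as a strict map $Z\to T$ followed by a log \'etale map. Then $T\to\Log Y$ is strict \'etale, so $\lvir{Z/Y}=\lvir{Z/T}$ by (V3). The map $\Log T\to\Log Y$ is also \'etale. Hence the restriction of $\lvir{Z/Y}$ to a log blowup $\widetilde Z$, such as $Z$ itself, is the virtual pullback of $[\OO_{\Log Y}]$ along $\widetilde Z\to\Log Y$ for the induced obstruction theory. This is the class attached to $\widetilde Z$ in \cite[Definitions 1.2 and 3.4]{CHL}.

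\begin{definition}\label{def:gysin}
The map $\Log\Delta$ is a section of the smooth projection $\Log(B\times B)\to\Log B$. It is therefore l.c.i., with normal bundle the pullback of the log tangent bundle of $B$. For a log map $Z\to B\times B$ and $Z':=Z\times^\ell_{B\times B}B$, the \emph{log Gysin map} is
\[\Delta^\dagger:=(\Log\Delta)^!:\HH(\Log Z)\to\HH(\Log Z').\]
Restricting its values to $Z'\subseteq\Log Z'$ gives the map of \cite[Definition 1.2]{CHL}.
\end{definition}

\begin{proposition}\label{prop:gysin}
Let $f:Z\to T$ be as in Definition~\ref{def:vir}, and let $T\to B\times B$ be log smooth. Write $Z'\to T'$ for the fs pullback of $f$ along $\Delta$, with the pulled back obstruction theory. Then $\Delta^\dagger\lvir{Z/T}=\lvir{Z'/T'}$.
\end{proposition}

\begin{proof}
The map $\Log T\to\Log(B\times B)$ is smooth, so $(\Log\Delta)^![\OO_{\Log T}]=[\OO_{\Log T'}]$ by (V1) and (V4). Apply $f^!$ and use (V2).
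\end{proof}

\section{A Pushforward Theorem for Weighted Curves}

\begin{definition}
A map $q:T'\to T$ of log smooth stacks is \emph{log acyclic} if it is proper and representable and, for every log smooth $U\to T$, the base change $q_U:U\times^\ell_TT'\to U$ satisfies $Rq_{U*}\OO=\OO_U$.
\end{definition}

\begin{lemma}\label{lem:formal}\leavevmode
\begin{enumerate}
\item Log acyclicity is preserved by composition and by log smooth base change. It may be checked on a strict smooth cover of the target.
\item Let $T''\xrightarrow{r}T'\xrightarrow{q}T$ be maps with $r$ and $qr$ log acyclic and $q$ representable. Then $q$ is log acyclic.
\item A log blowup of a log smooth stack is log acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and flat base change.

In (2), $r$ is surjective because it is proper with $r_*\OO=\OO$. The composites $qr$ and $\Delta_q\circ r=(r\times r)\circ\Delta_{qr}$ are quasicompact and universally closed, so the same holds for $q$ and its diagonal $\Delta_q$. Thus $q$ is proper. For $U\to T$ log smooth, $U':=U\times_T^\ell T'$ is log smooth over $T'$, and $Rq_{U*}\OO=Rq_{U*}Rr_{U'*}\OO=\OO$.

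In (3), $q_U$ is a log blowup of the log smooth stack $U$. Locally it is pulled back from a proper birational map $s$ of normal toric varieties along a smooth chart. Such a map has $Rs_*\OO=\OO$ \cite[\S3.5]{Ful}.
\end{proof}

Let $\fM^{d,e}_{a,b}$ be the stack of prestable genus $g$ curves with $n+a+b$ markings and a \emph{weight} in $\NN^2$ on each component. The weights add when nodes are smoothed, their total is $(d,e)$, and components of weight zero must be stable. By \cite[\S2]{Cos}, this stack is representable and \'etale over $\fM_{g,n+a+b}$, and the stack with one more marking is its universal curve. We give it the log structure of the divisor of singular curves; the stack with one more marking is then the universal log curve. Put $\fM^d_a:=\fM^{d,0}_{a,0}$ and $\fM^e_b:=\fM^{0,e}_{0,b}$, and omit subscripts that are zero. With no weights we recover $\fM^{0,0}_{a,b}=\Mb{n+a+b}$.

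A \emph{forgetful map} $\fN\to\fN'$ between two such stacks discards some of the $a+b$ extra markings and some of the two weightings, and then stabilizes. It comes with a \emph{contraction} of universal curves
\[c:\cC_{\fN}\to\cC_{\fN'}\times_{\fN'}\fN.\]
Both are log maps, since they preserve the complements of the boundary divisors. Locally they are the usual forgetful maps and contractions of stable curves, as follows.

\begin{construction}\label{con:chart}
For $\fN=\fM^{d,e}_{a,b}$, let $\fN^\sharp\to\fN$ parametrize $3d$ red and $3e$ blue points, ordered, distinct and nonspecial, such that a component of weight $(i,j)$ receives $3i$ red and $3j$ blue points. This is a strict smooth cover. The colored points determine the weights and make the curve stable, so $\fN^\sharp$ is open in $\Mb{n+a+b+3d+3e}$. On $\fN^\sharp$, discarding a weighting contracts the same components as forgetting the points of its color. In particular $\fM^d\to B$ is log smooth, because $\Mb{n+3d}\to B$ is a tower of log curves.
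\end{construction}

\begin{lemma}\label{lem:contraction}
Every contraction $c$ is log acyclic.
\end{lemma}

\begin{proof}
Let $J$ be the set of markings of $\fN'$. First remove the log structure of $\cC_\fN$ along the markings outside $J$. On characteristic monoids this map is either an isomorphism or the inclusion $P\to P\oplus\NN$. It is therefore an isomorphism of underlying stacks after any fs base change, and so is log acyclic.

Now pass to $\fN^\sharp$ and forget one point at a time. By Lemma~\ref{lem:formal}(1), it suffices to treat
\begin{equation}\label{eq:knudsen}
\cC_{m+1}\longrightarrow\cC_m\times_{\Mb{m}}\Mb{m+1},
\end{equation}
where $\cC_m\to\Mb{m}$ is the universal curve and only the markings in $J$ carry log structure.

This is Knudsen's stabilization map (\cite[\S2]{Knu}, \cite[X.8]{ACG}). Identify the underlying stacks of $\Mb{m+1}$ and $\cC_m$. Then \eqref{eq:knudsen} is an isomorphism except over the points $(p,p)$ with $p$ a marking or a node. Let $x$ be a local equation of the marking, or one of the coordinates in a local equation $xy=t$ of the node. Let $x_1,x_2$ be its pullbacks from the two factors. Near $(p,p)$, the map \eqref{eq:knudsen} is the blowup of $(x_1,x_2)$, and the new marking is the section $x_1/x_2=1$.

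The function $x_2$ always comes from the log structure. If $p$ is a node or lies in $J$, so does $x_1$. Then \eqref{eq:knudsen} is locally a log blowup, and Lemma~\ref{lem:formal}(3) applies.

Otherwise the target is strict over $\Mb{m+1}$ near $(p,p)$, while the source is a log curve over $\Mb{m+1}$. So \eqref{eq:knudsen} is integral and saturated there. Its fs base change to a log smooth $U$ is thus the ordinary one,
\[U'=\{\lambda_1x_2=\lambda_2x_1\}\subseteq\PP^1_U.\]
As $x_2$ comes from the log structure of $U$, it is a nonzerodivisor. The sequence $0\to\OO(-1)\to\OO\to\OO_{U'}\to0$ on $\PP^1_U$ is therefore exact, and the derived pushforward of $\OO_{U'}$ is $\OO_U$.
\end{proof}

Fix $d,e$ and write
\[\fD:=\fM^{d,e},\qquad\fP:=\fM^d\times_B\fM^e,\qquad\fP_{a,b}:=\fM^d_a\times_B\fM^e_b.\]
A curve $C$ in $\fM^{d,e}_{a,b}$ has two stabilizations, $C'\in\fM^d_a$ and $C''\in\fM^e_b$. They define $\nu:\fD\to\fP$, and more generally a map $\nu_{a,b}$ that factors as
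\begin{equation}\label{eq:factor}
\nu_{a,b}:\ \fM^{d,e}_{a,b}\xrightarrow{\ \mu_{a,b}\ }\fD\times_\fP\fP_{a,b}\longrightarrow\fP_{a,b}.
\end{equation}
The second arrow is the base change of $\nu$ along a tower of log curves. All these stacks are log smooth.

\begin{lemma}\label{lem:induction}
The map $\mu_{a,b}$ is log acyclic for all $a,b$.
\end{lemma}

\begin{proof}
The map $\mu_{0,0}$ is the identity, and $\mu_{a+1,b}$ is the composite
\[\fM^{d,e}_{a+1,b}\longrightarrow\fM^{d,e}_{a,b}\times_{\fM^d_a}\fM^d_{a+1}\longrightarrow(\fD\times_\fP\fP_{a,b})\times_{\fM^d_a}\fM^d_{a+1}.\]
The first arrow is the contraction attached to $\fM^{d,e}_{a,b}\to\fM^d_a$. The second is the base change of $\mu_{a,b}$ along a log curve. The same holds with $a$ and $b$ exchanged, so we conclude by induction.
\end{proof}

\begin{theorem}\label{thm:nu}
The map $\nu:\fD\to\fP$ is log acyclic.
\end{theorem}

\begin{proof}
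To see that $\nu$ is representable, take an automorphism of $C$ that induces the identity on $C'$ and $C''$. It is the identity on each component that survives in one of them. The remaining components have weight zero, so with their markings and attaching points they form stable curves of genus zero. These have no nontrivial automorphisms.

Put $a=3d$ and $b=3e$. When both total weights are zero we have $\fD=\fP=B$, and Lemma~\ref{lem:induction} says that
\[\overline\nu:\Mb{n+a+b}\to\Mb{n+a}\times_B\Mb{n+b}\]
is log acyclic. The stack $\fP^\sharp:=(\fM^d)^\sharp\times_B(\fM^e)^\sharp$ is a strict smooth cover of $\fP$. It is open both in $\fP_{a,b}$ and in the target of $\overline\nu$.

\textbf{Claim:} Over $\fP^\sharp$, forgetting the weights identifies $\nu_{a,b}$ with $\overline\nu$.

Let $C\in\nu_{a,b}^{-1}(\fP^\sharp)$. A component of nonzero weight survives in $C'$ or $C''$ and carries at least three markings there, so it has at least three special points in $C$. Hence $C$ is stable without its weights. So are $C'$ and $C''$, which are therefore its ordinary stabilizations. We obtain a strict, representable, \'etale map $\nu_{a,b}^{-1}(\fP^\sharp)\to\overline\nu^{-1}(\fP^\sharp)$ over $\fP^\sharp$.

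A geometric point $C$ of $\overline\nu^{-1}(\fP^\sharp)$ has exactly one lift. The first weight of a component must be that of its image if it survives in $C'$, and zero if it does not; the second weight is read from $C''$ in the same way. With these weights, $C'$ and $C''$ are indeed the weighted stabilizations. So the \'etale map is an isomorphism, which proves the claim.

Thus over $\fP^\sharp$ both the first arrow of \eqref{eq:factor} and the composite are log acyclic. By Lemma~\ref{lem:formal}(2), so is the second arrow $\fD\times_\fP\fP^\sharp\to\fP^\sharp$. By Lemma~\ref{lem:formal}(1), so is $\nu$.
\end{proof}

\section{Passage to $\HHl$-theory}

For a quasicompact log stack $Z$, the group $\HHl(Z)$ is the limit under pushforward of $\HH(\widetilde Z)$ over the log blowups $\widetilde Z\to Z$. A proper DM type map $Z'\to Z$ acts on these groups one component at a time, through the maps $\widetilde Z\times^\ell_ZZ'\to\widetilde Z$ \cite[\S3]{CHL}. The next lemma is needed only to see that virtual classes define elements of $\HHl$.

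\begin{lemma}\label{lem:spread}
Let $Z\to T$ be strict and $\widetilde Z\to Z$ a log blowup. There is a factorization $Z\to U\to T$, with $U\to T$ strict \'etale, such that $\widetilde Z$ is pulled back from a log blowup of $U$.
\end{lemma}

\begin{proof}
Send a strict $T$-scheme $S$ to the set of its log blowups. This is an \'etale sheaf, since log blowups are defined locally and have no automorphisms. Its stalk at a geometric point $s$ of $S$ is the set of projective subdivisions of the cone dual to $\overline M_{S,s}$, and this set is unchanged by strict pullback. The restrictions of the sheaf to small \'etale sites are therefore compatible with pullback, so it is represented by its espace \'etal\'e $U\to T$ \cite[V.1]{Mil}. The blowup $\widetilde Z$ gives the map $Z\to U$.
\end{proof}

\begin{proposition}\label{prop:push}
Let $f:Z\to T$ be as in Definition~\ref{def:vir}, with $Z$ quasicompact.
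\begin{enumerate}
\item The restrictions of $\lvir{Z/T}$ to the log blowups of $Z$ form an element of $\HHl(Z)$.
\item Let $T'\to T$ be log acyclic, with base change $p:Z'\to Z$. Give $Z'\to T'$ the pulled back obstruction theory. Then $p_*\lvir{Z'/T'}=\lvir{Z/T}$ in $\HHl(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde Z$ be a log blowup of $Z$. Suppose $U\to T$ is log \'etale and $\widetilde Z\to Z\times_TU$ is a strict \'etale map over $Z$. Then $U\to\Log T$ is \'etale, and by (L1) the composite $\widetilde Z\to Z\times_TU\to\Log Z$ is the inclusion. So (V1) gives
\begin{equation}\label{eq:model}
\lvir{Z/T}|_{\widetilde Z}=f^![\OO_U]\big|_{\widetilde Z}.
\end{equation}
If $U'\to U$ is log acyclic, (V1) also shows that pushforward sends
\begin{equation}\label{eq:push}
f^![\OO_{U'}]\big|_{\widetilde Z\times_UU'}\longmapsto f^![\OO_U]\big|_{\widetilde Z}.
\end{equation}

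For (1), let $\widetilde Z_1\to\widetilde Z$ be a map of log blowups of $Z$. It is itself a log blowup, as $\widetilde Z_1=\widetilde Z_1\times^\ell_Z\widetilde Z$. Lemma~\ref{lem:spread}, applied to $\widetilde Z\to\Log T$, gives $U$ as above and a log blowup $U'\to U$ with $\widetilde Z_1=\widetilde Z\times_UU'$. By \eqref{eq:model}, the two classes in \eqref{eq:push} are the restrictions of $\lvir{Z/T}$ to $\widetilde Z_1$ and $\widetilde Z$.

For (2), take $U=\Log T$ and $U'=U\times^\ell_TT'$. Then $U'\to U$ is log acyclic, $U'\to T'$ is log \'etale, and $\widetilde Z\times_UU'=\widetilde Z\times^\ell_ZZ'$. By \eqref{eq:model} for $Z'\to T'$, the left side of \eqref{eq:push} is the restriction of $\lvir{Z'/T'}$ to this log blowup.
\end{proof}

\begin{remark}\label{rmk:meaning}
Write $\lvir{X}$ for the class of $X$ over $\Mprel\times\Mprel$. The right side of Theorem~\ref{thm:intro} is the family of restrictions of $\Delta^\dagger\lvir{X}\in\HH(\Log Q)$ to the log blowups $\widetilde Q$ of $Q$. We will see that this family lies in $\HHl(Q)$.

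In \cite[Definition 3.9]{CHL}, the right side is specified instead by its components on the blowups $\widetilde Q=Q\times^\ell_X\widetilde X$ coming from log blowups of $X$. Those components are the log Gysin pullbacks of the virtual classes of the $\widetilde X$. They agree with ours by (V3), because $\Log\widetilde Q$ is the preimage of the open substack $\Log\widetilde X\subseteq\Log X$. Likewise, when $\widetilde Q\to\widetilde X$ is strict, our component is the ordinary virtual pullback of $\lvir{X}|_{\widetilde X}$.
\end{remark}

\section{Proof of the Log Product Formula}

Choose ample line bundles on $V$ and $W$, and weight each component of a map by its degrees. A map is stable exactly when its weighted curve is. The total degrees are locally constant, so we may assume they equal $(d,e)$ on all of $X$. We obtain Behrend's diagram in the form
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
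N\ar[r,"h"]\ar[d]&Q\ar[r]\ar[d]&X\ar[d]\\
\fD\ar[r,"\nu"]&\fP\ar[r]\ar[d]&Y\ar[d]\\
&B\ar[r,"\Delta"]&B\times B,
\end{tikzcd}
\end{equation}
where $Y:=\fM^d\times\fM^e$. The two squares on the right are fs pullbacks by definition. The maps $\fD\to\Mprel$ and $Y\to\Mprel\times\Mprel$ are strict \'etale, so the virtual classes in Theorem~\ref{thm:intro} are $\lvir{N/\fD}$ and $\lvir{X/Y}$.

The following fact underlies the definition of $h$. It goes back to \cite[Appendix B]{AMW}, and we include the argument.

\begin{lemma}\label{lem:descent}
Let $S\to\fD$ be a map from a log scheme, and $c:C\to C'$ the pullback of the contraction attached to $\fD\to\fM^d$. Then $Rc_*\OO_C=\OO_{C'}$ and $c_*M_C=M_{C'}$. Hence a log map $C\to V$ whose underlying map is constant on the fibers of $c$ factors uniquely through $C'$.
\end{lemma}

\begin{proof}
Locally on $S$, the map $c$ is a composite of pullbacks of the maps \eqref{eq:knudsen} with $J=\{1,\dots,n\}$, so assume it is one of these. The first equality follows from the universal case by base change, since both curves are flat over the base. In particular $c_*\OO_C^*=\OO^*_{C'}$.

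Let $R\cong\PP^1$ be contracted to a point $p$. A section of $M_C$ near $R$ determines a piecewise linear function on the edges and legs at the vertex $R$. The associated line bundle is trivial on $R$, so the outgoing slopes sum to zero. Either $R$ is the end of a tail and the function is constant, or $R$ subdivides an edge or leg and the function is linear across it. In each case the function comes from a unique element of $\overline M_{C',p}$. This proves the second equality.
\end{proof}

\begin{lemma}\label{lem:square}
We have $N=X\times^\ell_Y\fD$, and the log perfect obstruction theory of $N\to\fD$ is the pullback of that of $X\to Y$.
\end{lemma}

\begin{proof}
A log stable map to $V\times W$ lying over $C\in\fD(S)$ is a pair of log maps $u:C\to V$ and $v:C\to W$ whose degrees on each component are its weights. The components contracted by $c:C\to C'$ have first weight zero, so $u$ is constant on them. By Lemma~\ref{lem:descent}, giving $u$ amounts to giving a map $u':C'\to V$ whose degrees are the weights of $C'$. The same holds for $v$, which proves the first assertion.

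For a family of nodal curves $\pi$, let $\pi_!=R\pi_*(-\otimes\omega_\pi[1])$ be the left adjoint of $\pi^*$; it commutes with base change. On $Z=\GS{V}$, with universal map $u:C\to V$, the obstruction theory of \cite[\S5]{GS} is the map $E_V:=\pi_!u^*\Omega^\ell_V\to\lccx{Z/\Mprel}$ adjoint to the differential
\[du:u^*\Omega^\ell_V\to\lccx{C/\cC}\simeq\pi^*\lccx{Z/\Mprel}.\]
Here $\cC\to\Mprel$ is the universal curve and $\mathbb L^\ell$ is the log cotangent complex, which is functorial in commutative squares \cite{Ols05}. The obstruction theory of $X$ is $E_V\boxplus E_W$.

The obstruction theory of $N$ is also a sum of a $V$-part and a $W$-part. Over $N$ write $u=u'c$ and $\pi=\pi'c$. Since $Rc_*\OO=\OO$, the projection formula gives a bijection
\[\Hom(E_V|_N,F)=\Hom(u'^*\Omega^\ell_V,\pi'^*F)\xrightarrow{\ c^*\ }\Hom(u^*\Omega^\ell_V,\pi^*F)=\Hom(\pi_!u^*\Omega^\ell_V,F),\]
natural in $F\in D_{qc}(N)$. This identifies $E_V|_N$ with the $V$-part. For $F=\lccx{N/\fD}$, the chain rule for $u=u'c$ says that the bijection carries $E_V|_N\to\lccx{Z/\Mprel}|_N\to F$ to the adjoint of $du$. So the identification respects the maps to $\lccx{N/\fD}$. The $W$-part is treated in the same way.
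\end{proof}

\begin{theorem}[The log product formula]\label{thm:main}
The map $h$ is proper and representable, and
\[h_*\lvir{N/\fD}=\Delta^\dagger\lvir{X/Y}\]
in $\HHl(Q)$ and in $\HH(Q)$.
\end{theorem}

\begin{proof}
Put $T:=\Log Y$, $T_\fP:=T\times^\ell_Y\fP$ and $T_\fD:=T\times^\ell_Y\fD$. These are log \'etale over $Y$, $\fP$ and $\fD$ respectively. By Lemma~\ref{lem:square}, the top of \eqref{eq:diagram} gives cartesian squares with strict vertical arrows:
\[\begin{tikzcd}
N\ar[r,"h"]\ar[d]&Q\ar[r]\ar[d]&X\ar[d]\\
T_\fD\ar[r]&T_\fP\ar[r]&T.
\end{tikzcd}\]
Give each vertical arrow the obstruction theory pulled back from $X\to T$. The same lemma shows that $\lvir{N/T_\fD}=\lvir{N/\fD}$.

The map $T\to B\times B$ is log smooth by Construction~\ref{con:chart}, so Proposition~\ref{prop:gysin} gives
\[\Delta^\dagger\lvir{X/Y}=\lvir{Q/T_\fP}\quad\in\HH(\Log Q).\]
By Proposition~\ref{prop:push}(1), the restrictions of this class form an element of $\HHl(Q)$. It is the right side of the formula, by Remark~\ref{rmk:meaning}.

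The map $T_\fD\to T_\fP$ is a log \'etale base change of $\nu$, so it is log acyclic by Theorem~\ref{thm:nu}. Hence $h$ is proper and representable, and Proposition~\ref{prop:push}(2) gives
\[h_*\lvir{N/\fD}=\lvir{Q/T_\fP}\quad\in\HHl(Q).\]
This proves the formula in $\HHl(Q)$. Its component at the trivial blowup is the formula in $\HH(Q)$.
\end{proof}

\end{document}
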